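\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm,bm,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ima}{im}
\DeclareMathOperator{\pperm}{pperm}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cg}{\mathfrak{C}_{g}}
\newcommand{\Con}[1]{\mathcal{C}_{#1}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ip}{\I_{+}}
\newcommand{\im}{\textup{i}}
\newcommand{\Sg}{\mathcal{S}_{g}}
\newcommand{\tpi}{2\pi\im}
\newcommand{\vac}{\mathbbm{1}}
\newcommand{\wt}{\textup{wt}}
\newcommand{\bj}{{\bm{j}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
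\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Heisenberg Correlation Functions from a Fixed Point]{Heisenberg Correlation Functions on a Riemann Surface from a Fixed Point Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tuite's formula for the correlation generating function of the Heisenberg generalized vertex operator algebra on a Schottky surface of genus $g$. The sewing sum is the trace of an affine substitution on a polynomial ring, and the fixed point of this substitution is an abelian differential. An area inequality gives convergence on the whole parameter space.
\end{abstract}
\maketitle

\section{Introduction}
The modules of the Heisenberg Vertex Operator Algebra (VOA) and their intertwiners form a generalized VOA \cite{TZ}. Its genus $g$ correlation functions are defined by sewing, as infinite sums of genus zero correlation functions. Tuite \cite[Theorem~5.4]{T2} evaluated these sums in terms of abelian differentials, the prime form, the period matrix and a determinant $\det(I-A)$. He writes each summand as a partial permanent, sums these by the generalized MacMahon Master Theorems of \cite{T1}, and identifies the result by three sewing formulas derived from integral equations in the manner of Yamada \cite{Y}. A further argument shows that the determinant converges. The later treatment by Zhu recursion \cite{TW} takes the generalized partition function from \cite{T2} as input. In physics, such formulas go back to operator computations with sums over the Schottky group \cite{Mo,DV}.

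Here we prove the theorem, including convergence, from one observation. The sewing sum is the trace of a weighted substitution $\xi\mapsto A\xi+\phi$, and the equation $\xi=A\xi+\phi$ says that a certain 1-form takes the same values on the circles being sewn. The fixed point is therefore an abelian differential, which can be written down in advance. No permanents have to be summed, and no integral equations or Poincar\'e series are needed. We assume only the definition of the algebra and the basic properties of the bidifferential of the second kind and the prime form.

Section~2 evaluates the trace. The formula is the affine case of the fixed point formulas of Atiyah--Bott and Ruelle \cite{AB,R}, and is equivalent to the partial permutation theorem quoted in \cite[Theorem~2.3]{T2}. The reading of MacMahon's theorem as a trace is well known, e.g.\ \cite{GLZ}, and related identities are derived from coherent states or Gaussian integrals in \cite{CDM,Ta}. Section~3 finds the fixed point and proves that $\|A\|<1$ by the area method that underlies the Grunsky inequalities \cite{G,RSS}. Section~4 recognizes the sewing sum as a trace and concludes with the main result, Theorem~\ref{theor:main}. The use of exponential vectors there, and the principle that free boson amplitudes are controlled by meromorphic differentials, come from the operator formalism of string theory \cite{AGMV,DV}. The tools are thus classical, and our contribution is the argument that combines them. Each is proved in the form in which we use it.

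\section{A Fixed Point Form of the MacMahon Master Theorem}
Let $\mathfrak m$ be the maximal ideal of $\C[[\bm\sigma]]=\C[[\sigma_1,\ldots,\sigma_g]]$. Take a matrix $A$, a row vector $\theta$ and a column vector $\phi$, with a countable index set and entries in $\mathfrak m$. Assume that only finitely many entries are non-zero modulo each power of $\mathfrak m$. Put
\begin{align}\label{eq:det}
(I-A)^{-1}:=\sum_{k\ge0}A^k,\qquad \det(I-A):=\exp\Big(-\sum_{k\ge1}\frac1k\Tr A^k\Big).
\end{align}
For a column $\xi=(\xi_i)$ and a finitely supported family $\bj$ of integers $j_i\ge 0$, write $\xi^{\bj}=\prod_i\xi_i^{j_i}$ and $\bj!=\prod_i j_i!$.

\begin{lemma}\label{lem:trace}
Let $\xi_*=(I-A)^{-1}\phi$ be the fixed point of $\xi\mapsto A\xi+\phi$. Then
\begin{align}\label{eq:trace}
\sum_{\bj}\coeff_{\xi^{\bj}}\big(e^{\theta\xi}(A\xi+\phi)^{\bj}\big)=\frac{e^{\theta\xi_*}}{\det(I-A)}.
\end{align}
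\end{lemma}
\begin{proof}
Work modulo $\mathfrak m^{N+1}$, so that the index set may be taken finite. Consider the operator $Tp(\xi)=e^{\theta\xi}p(A\xi+\phi)$ on polynomials. Every $\xi_i$ in $Tp$ carries a factor from $\mathfrak m$, so $\deg Tp\le N$. The left side of \eqref{eq:trace} is therefore the trace of $T$ on the polynomials of degree at most $N$. Conjugation by the translation $p(\xi)\mapsto p(\xi+\xi_*)$ turns $T$ into
\[
p(\xi)\mapsto e^{\theta\xi_*}e^{\theta\xi}p(A\xi).
\]
Multiplication by $e^{\theta\xi}-1$ raises degrees and does not contribute to the trace. It remains to see that $\sum_k t_k(A)=\det(I-A)^{-1}$, where $t_k(A)$ is the trace of $p(\xi)\mapsto p(A\xi)$ in degree $k$. The homogeneous parts of both sides are conjugation invariant polynomials in the entries of $A$. As diagonalizable complex matrices are dense, we may take $A$ diagonal, and then both sides equal $\prod_i(1-A_{ii})^{-1}$.
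\end{proof}

\section{Abelian Differentials on a Sewn Sphere}
\subsection{The Schottky surface and its standard forms}
Let $\I=\{\pm1,\ldots,\pm g\}$ and $\Ip=\{1,\ldots,g\}$. The parameter space $\Cg$ consists of the complex numbers $w_a$ and $\rho_a=\rho_{-a}\neq0$, for $a\in\I$, such that the closed discs $|x-w_a|\le|\rho_a|^{1/2}$ are disjoint. Let $\Con a$ be the anticlockwise boundary of the $a$th disc, and let $\D$ be the complement of all the discs in $\C\cup\{\infty\}$. The surface $\Sg$ is obtained by identifying $p\in\Con a$ with $\gamma_ap=w_{-a}+\rho_a/(p-w_a)\in\Con{-a}$. Fix square roots $\sigma_a=\sigma_{-a}$ of $\rho_a$ and put $\zeta_a(x):=(x-w_a)/\sigma_a$, so that
\begin{align}\label{eq:sew}
\zeta_{-a}(\gamma_ap)=\zeta_a(p)^{-1}.
\end{align}
We write $[f]_{a,k}$ for the coefficient of $\zeta_a^k$ in the Laurent expansion of $f$ just outside $\Con a$, and set
\[
\delta_af:=[f]_{a,0}-[f]_{-a,0}.
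\]
For a 1-form $\chi$ and $k\ne0$, we write $[\int\chi]_{a,k}$ for the coefficient of $\zeta_a^k$ in the termwise primitive of its Laurent expansion.

As homology basis take, for $a\in\Ip$, the circles $\Con a$ and disjoint paths $\mathcal B_a$ through $\D$ from $\gamma_ap$ to $p\in\Con a$. We use two classical facts \cite{F}. First, $\Sg$ carries a symmetric bidifferential $\omega(x,y)$, holomorphic off the diagonal, which differs from $dx\,dy/(x-y)^2$ by a regular form in local coordinates and has zero periods on the $\Con a$. One defines
\[
\omega_{p-q}(x):=\int_q^p\omega(x,\cdot),\qquad
\nu_a(x):=\int_{\mathcal B_a}\omega(x,\cdot),\qquad
\Omega_{ab}:=\frac1{\tpi}\int_{\mathcal B_a}\nu_b,
\]
where all paths, here and below, run through $\D$. Second, the prime form $E(x,y)=K(x,y)\,dx^{-1/2}dy^{-1/2}$ is antisymmetric and satisfies
\[
K(x,y)=x-y+O((x-y)^2),\qquad \omega(x,y)=d_xd_y\log K(x,y).
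\]

\subsection{Comparison with genus zero}
The genus zero counterparts of these objects are
\begin{gather*}
\omega^{(0)}=\frac{dx\,dy}{(x-y)^2},\quad
\omega^{(0)}_{p-q}=\frac{dx}{x-p}-\frac{dx}{x-q},\quad
\nu^{(0)}_a=\omega^{(0)}_{w_a-w_{-a}},\quad K^{(0)}=x-y,\\
\tpi\Omega^{(0)}_{aa}=\log\frac{-\rho_a}{(w_a-w_{-a})^2},\qquad
\tpi\Omega^{(0)}_{ab}=\log\frac{(w_a-w_b)(w_{-a}-w_{-b})}{(w_a-w_{-b})(w_{-a}-w_b)}\quad(a\ne b).
\end{gather*}
The form $\omega-\omega^{(0)}$ is holomorphic on $\D\times\D$ and has no periods there. Hence
\[
G(x,y):=\int_\infty^x\int_\infty^y\big(\omega-\omega^{(0)}\big)
\]
is a single-valued, symmetric, holomorphic function on $\D\times\D$, with $\omega-\omega^{(0)}=d_xd_yG$. For $x\in\D$, the function $G(x,\cdot)$ extends holomorphically across the circles. Put $G_a(x):=\delta_aG(x,\cdot)$.

\begin{lemma}\label{lem:G}
With the branches in $\Omega^{(0)}$ determined by the paths $\mathcal B_a$, we have
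\begin{align}
\omega_{p-q}(x)-\omega^{(0)}_{p-q}(x)&=d_x\big(G(x,p)-G(x,q)\big),\label{eq:G1}\\
\nu_a-\nu_a^{(0)}&=dG_a,\label{eq:G2}\\
\tpi\big(\Omega_{ab}-\Omega^{(0)}_{ab}\big)&=\delta_aG_b,\label{eq:G3}\\
\log\big(K(x,y)/K^{(0)}(x,y)\big)&=G(x,y)-\tfrac12G(x,x)-\tfrac12G(y,y).\label{eq:G4}
\end{align}
\end{lemma}
\begin{proof}
Equation \eqref{eq:G1} follows from the definition of $G$. Set $q=\gamma_ap$ in it and average over $p\in\Con a$. By \eqref{eq:sew}, $q$ runs uniformly over $\Con{-a}$, so the mean value property gives \eqref{eq:G2}. In particular $G_b$ extends across the circles, and integration along $\mathcal B_a$ gives
\[
\tpi\Omega_{ab}=\log\frac{(p-w_b)(q-w_{-b})}{(p-w_{-b})(q-w_b)}+G_b(p)-G_b(q).
\]
The same average now yields \eqref{eq:G3}; when $a=b$, note that the numerator is the constant $\rho_a$. Finally, near a point of the diagonal, the difference of the two sides of \eqref{eq:G4} is killed by $\partial_x\partial_y$ and vanishes for $x=y$. It thus has the form $u(x)-u(y)$. It is also symmetric, hence zero. The identity extends by analytic continuation, which fixes our branch of $K$.
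\end{proof}

\subsection{The moment matrix and its fixed point}\label{sec:fixed}
Vectors and matrices are now indexed by pairs $(a,k)$ with $a\in\I$ and $k\ge1$. The moment matrix of \cite{T2} has $A_{ab}(k,l)=0$ for $b=-a$, and otherwise
\[
A_{ab}(k,l)=\frac{(-1)^k(k+l-1)!}{\sqrt{kl}\,(k-1)!\,(l-1)!}\,\frac{\sigma_a^k\sigma_b^l}{(w_{-a}-w_b)^{k+l}}.
\]
In both cases $A_{ab}(k,l)=\sqrt{k/l}\,[\zeta_b^{-l}]_{-a,k}$, by the binomial theorem. So if the entries of $\xi$ decay geometrically, the function $f_\xi:=\sum_{a,k}\xi_a(k)\zeta_a^{-k}/\sqrt k$ satisfies
\begin{align}\label{eq:A}
\xi_a(k)=\sqrt k\,[f_\xi]_{a,-k},\qquad (A\xi)_a(k)=\sqrt k\,[f_\xi]_{-a,k}.
\end{align}

Fix distinct finite points $y^\pm_1,\ldots,y^\pm_m,z_1,\ldots,z_n$ of $\D$, and a base point $z_0$. Fix complex numbers $\alpha^a_\pm$, $\beta^t_\pm$ and $\tau_r^\pm$ with $\alpha_\pm^{-a}=-\alpha^a_\pm$ and $\sum_t\beta_\pm^t=0$. We suppress the differentials $dy_r^\pm$ in terms containing $\tau_r^\pm$. Define two linear functionals and an abelian differential by
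\begin{align*}
\lambda_\pm(f)&:=\sum_{a\in\Ip}\alpha_\pm^a\delta_af+\sum_t\beta_\pm^tf(z_t)+\sum_r\tau_r^\mp f'(y_r^\mp),\\
\chi&:=\sum_{a\in\Ip}\alpha^a_+\nu_a+\sum_t\beta_+^t\omega_{z_t-z_0}+\sum_r\tau_r^-\omega(\cdot,y_r^-).
\end{align*}
The genus zero counterpart of $\chi$ is
\[
\chi^{(0)}(x)=\Big(\sum_{a\in\I}\frac{\alpha_+^a}{x-w_a}+\sum_t\frac{\beta_+^t}{x-z_t}+\sum_r\frac{\tau_r^-}{(x-y_r^-)^2}\Big)dx.
\]
We will apply Lemma~\ref{lem:trace} to $A$ and the vectors
\[
\theta_a(k):=\frac{\lambda_-(\zeta_a^{-k})}{\sqrt k},\qquad
\phi_a(k):=\sqrt k\,\big[\textstyle\int\chi^{(0)}\big]_{-a,k}.
\]
Each of these entries is $\sigma_a^k$ times a quantity independent of $\bm\sigma$, so the hypotheses of Section~2 hold. Both vectors decay geometrically in $k$. For $\theta$, this is because $|\zeta_a|>1$ at all the marked points other than $w_a$. For $\phi$, it is Cauchy's estimate.

\begin{proposition}\label{prop:conv}
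We have $\|A\|<1$ on $\ell^2$. The power series $\theta(I-A)^{-1}\phi$ and $\log\det(I-A)$ converge on a polydisc centred at $0$ and containing $\bm\sigma$, to the values obtained by reading \eqref{eq:det} on $\ell^2$. The function $\det(I-A)$ is holomorphic and non-zero on $\Cg$.
\end{proposition}
\begin{proof}
For finitely supported $\xi$, Green's theorem and \eqref{eq:A} give
\[
0\le\frac1\pi\iint_\D|f_\xi'|^2
=-\sum_{a\in\I}\frac1{\tpi}\oint_{\Con a}\overline{f_\xi}\,df_\xi
=-\sum_{a\in\I}\sum_{k\in\mathbb Z}k\,\big|[f_\xi]_{a,k}\big|^2
=\|\xi\|^2-\|A\xi\|^2.
\]
Thus $\|A\|\le1$. Now choose radii $\widehat\sigma_a=\widehat\sigma_{-a}>|\sigma_a|$ for which the closed discs are still disjoint and avoid the points $y_r^\pm,z_t$. Let $\widehat A,\widehat\theta,\widehat\phi$ be the corresponding data, so that $\|\widehat A\|\le1$ and $\widehat\theta,\widehat\phi\in\ell^2$. Then
\[
A=D\widehat AD,\qquad\theta=\widehat\theta D,\qquad\phi=D\widehat\phi,\qquad D:=\diag\big((\sigma_a/\widehat\sigma_a)^k\big).
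\]
On a polydisc $|\sigma_a|\le\kappa\widehat\sigma_a$ with $\kappa<1$, the entries of $D$ are dominated by the summable sequence $\kappa^k$. Hence $\Tr A^l$ for $l\geq 1$ and $\theta A^l\phi$ for $l\ge0$ are uniformly convergent sums of monomials in $\bm\sigma$. Moreover $\|A\|\le\kappa^2$ and the trace norm of $A$ is bounded, so both are $O(\kappa^{2l})$ uniformly. The convergence statement follows from Weierstrass's theorem. The last statement follows because the bounds are locally uniform in the $w_a$, and $\Tr A^l$ involves only even powers of each $\sigma_a$.
\end{proof}

\begin{proposition}\label{prop:fixed}
$\theta(I-A)^{-1}\phi=\lambda_-\lambda_+G$, where $\lambda_-$ and $\lambda_+$ act on the two variables of $G$.
\end{proposition}
\begin{proof}
Let $f(x)=\lambda_+G(x,\cdot)$. Then $\chi=\chi^{(0)}+df$ by Lemma~\ref{lem:G}, so $f$ extends holomorphically across the circles. Since $f(\infty)=0$, Cauchy's formula shows that $f$ is the sum of the negative parts of its Laurent expansions. That is, $f=f_\xi$ for a geometrically decaying $\xi$. As $\chi$ is a form on $\Sg$, \eqref{eq:sew} implies
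\[
\sqrt k\,\big[\textstyle\int\chi\big]_{a,-k}=\sqrt k\,\big[\textstyle\int\chi\big]_{-a,k},\qquad a\in\I,\ k\ge1.
\]
Inside $\Con a$ the form $\chi^{(0)}$ has at most a simple pole, at $w_a$, so it contributes nothing on the left. By \eqref{eq:A} the equation therefore reads $\xi=A\xi+\phi$. Hence $\xi=(I-A)^{-1}\phi$, and $\theta\xi=\lambda_-(f_\xi)=\lambda_-\lambda_+G$.
\end{proof}

\section{Heisenberg Intertwiners on $\Sg$}
\subsection{Genus zero correlation functions}
We recall the definitions from \cite{TZ,T2}. Give $\C^2$ a basis $h_\pm$ and the symmetric form with $h_\pm\cdot h_\pm=0$ and $h_+\cdot h_-=1$. Put $\alpha_\pm=h_\pm\cdot\alpha$, so that $\alpha\cdot\beta=\alpha_+\beta_-+\alpha_-\beta_+$. The rank two Heisenberg VOA $M^2$ is the Fock space of the modes
\[
[\alpha(k),\beta(l)]=k\,\alpha\cdot\beta\,\delta_{k,-l}.
\]
The vertex operator $Y(u,z)$ of a monomial $u$ in the $\alpha(-k)$ is the normally ordered product of the corresponding fields $\partial^{(k-1)}\sum_l\alpha(l)z^{-l-1}$, where $\partial^{(k)}=\partial^k/k!$. On the module $M^2_\alpha=M^2\otimes e^\alpha$, the mode $\beta(0)$ acts by $\beta\cdot\alpha$. The intertwiners are
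\[
\calY(u\otimes e^\alpha,z)=e^\alpha\exp\Big(\sum_{l>0}\frac{\alpha(-l)}lz^l\Big)Y(u,z)\exp\Big(-\sum_{l>0}\frac{\alpha(l)}lz^{-l}\Big)z^{\alpha(0)}.
\]
Here $e^0=1$ and $e^\alpha e^\beta=\varepsilon(\alpha,\beta)e^{\alpha+\beta}$, for a 2-cocycle with $\varepsilon(\alpha,-\alpha)=1$. We abbreviate $\vac\otimes e^\alpha$ to $e^\alpha$ and $h_\pm(-1)\vac$ to $h_\pm$. The genus zero correlation function $Z^{(0)}(v_1,p_1;v_2,p_2;\ldots)$ is the coefficient of $\vac$ in $\calY(v_1,p_1)\calY(v_2,p_2)\cdots\vac$, continued analytically from $|p_1|>|p_2|>\cdots$.

To a $\C^2$-valued functional $\mu(f)=\sum_{k\ge0}c_k\,\partial^{(k)}f(p)$ at a point $p$ we attach the vector
\[
v(\mu):=\exp\Big(\sum_{k\ge1}\frac{c_k(-k)}k\Big)\vac\otimes e^{c_0},
\]
regarded as a generating series in $c_1,c_2,\ldots$. Its charge is $c_0=\mu(1)$. Wick's theorem takes the following standard form.

\begin{lemma}\label{lem:wick}
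Let $\mu_1,\ldots,\mu_N$ be such functionals at $p_1,\ldots,p_N$, with total charge zero, and let $\varepsilon$ be the scalar $e^{\mu_1(1)}\cdots e^{\mu_N(1)}$. Then
\begin{align}\label{eq:wick}
Z^{(0)}(v(\mu_1),p_1;\ldots;v(\mu_N),p_N)=\varepsilon\exp\Big(\sum_{i<j}\mu_i\cdot\mu_j\log(x-y)\Big),
\end{align}
where $\mu_i$ acts on $x$ and $\mu_j$ on $y$.
\end{lemma}
\begin{proof}
By the definitions,
\[
\calY(v(\mu),p)=e^{\mu(1)}\exp\Big(\sum_{l>0}\frac{\mu(x^l)(-l)}l\Big)\exp\Big(\mu(\log x)(0)-\sum_{l>0}\frac{\mu(x^{-l})(l)}l\Big).
\]
For $i<j$, move the last factor for $\mu_i$ to the right of the first two factors for $\mu_j$. This produces the exponential of
\[
\mu_i\cdot\mu_j\Big(\log x-\sum_{l>0}\frac{y^l}{l\,x^l}\Big)=\mu_i\cdot\mu_j\log(x-y).
\]
The normally ordered product that remains has vacuum coefficient $\varepsilon$.
\end{proof}

\subsection{The sewing sum as a trace}
Let $\alpha^a=-\alpha^{-a}\in\C^2$ and $M^2_{\bm\alpha}=\bigotimes_{a\in\Ip}M^2_{\alpha^a}$. For vectors $v_i$ inserted at $x_i$, the genus $g$ correlation form is
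\begin{align}\label{eq:Fg}
\F^{(g)}_{M^2_{\bm\alpha}}(\bm{v,x}):=\sum_{\bm b}\prod_{a\in\Ip}\rho_a^{\wt(b_a)}\,
Z^{(0)}(\bm{v,x};\overline b_1,w_{-1};b_1,w_1;\ldots;\overline b_g,w_{-g};b_g,w_g)\prod_idx_i^{\wt(v_i)}.
\end{align}
Terms of equal weights are collected to give a series in $\bm\rho$. The vector $b_a$ runs over a homogeneous basis of $M^2_{\alpha^a}$, and $\overline b_a$ is its dual for the Li--Zamolodchikov metric \cite{TZ}. Explicitly, $b=\prod_kh_+(-k)^{p_k}h_-(-k)^{q_k}e^\alpha$ has weight $\half\alpha\cdot\alpha+\sum_kk(p_k+q_k)$ and dual
\[
\overline b=(-1)^{\half\alpha\cdot\alpha}\prod_k\frac{(-h_-(-k)/k)^{p_k}\,(-h_+(-k)/k)^{q_k}}{p_k!\,q_k!}\,e^{-\alpha}.
\]
For $a\in\I$, let $P_a(k)$ be the operator $-\sigma_a^kh_-(-k)/\sqrt k$ on the vector at $w_a$, and let $Q_a(k)$ be the operator $\sigma_a^kh_+(-k)/\sqrt k$ on the vector at $w_{-a}$. These operators commute, and the sum in \eqref{eq:Fg} inserts at the points $w_a$ the tensor
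\begin{align}\label{eq:PQ}
\prod_{a\in\Ip}(-\rho_a)^{\half\alpha^a\cdot\alpha^a}\sum_{\bj}\frac{P^{\bj}Q^{\bj}}{\bj!}\bigotimes_{a\in\I}e^{\alpha^a}.
\end{align}

Take $\beta^1,\ldots,\beta^n\in\C^2$ with sum zero, and let $\varepsilon_{\bm\beta}$ be the scalar $e^{\beta^1}\cdots e^{\beta^n}$. With the notation of Section~\ref{sec:fixed}, define
\begin{align}
\widetilde\theta_r^\pm&:=\sum_{a\in\Ip}\alpha^a_\pm\nu_a(y_r^\pm)+\sum_t\beta_\pm^t\omega_{z_t-z_0}(y_r^\pm),\qquad
\bm\alpha.\Omega.\bm\alpha:=\sum_{a,b\in\Ip}\alpha^a\cdot\alpha^b\,\Omega_{ab},\notag\\
S&:=\im\pi\bm\alpha.\Omega.\bm\alpha+\sum_{a\in\Ip}\sum_t\alpha^a\cdot\beta^t\int_{z_0}^{z_t}\nu_a+\sum_{t<u}\beta^t\cdot\beta^u\log K(z_t,z_u)\label{eq:S}\\
&\qquad+\sum_r\big(\tau_r^+\widetilde\theta_r^++\tau_r^-\widetilde\theta_r^-\big)+\sum_{r,s}\tau_r^+\tau_s^-\omega(y_r^+,y_s^-).\notag
\end{align}
These do not depend on $z_0$, since $\sum_t\beta^t=0$. Let $S^{(0)}$ be \eqref{eq:S} with every object replaced by its genus zero counterpart. The exponential of the first three terms of $S^{(0)}$ is
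\begin{align}\label{eq:branch}
\prod_{a\in\Ip}(-\rho_a)^{\half\alpha^a\cdot\alpha^a}\prod_{a<b}(w_a-w_b)^{\alpha^a\cdot\alpha^b}\prod_{a,t}(z_t-w_a)^{\alpha^a\cdot\beta^t}\prod_{t<u}(z_t-z_u)^{\beta^t\cdot\beta^u},
\end{align}
where in the middle products $a,b\in\I$ are ordered $-1<1<\cdots<-g<g$. By Lemma~\ref{lem:wick}, this is the only multivalued factor in the correlation functions below. We fix its branch by this equality, so that it matches the paths and branches used in $S$.

Let $\calZ(\bm\tau)$ be the sum \eqref{eq:Fg}, without differentials, for $\exp(\tau_r^\pm h_\pm(-1))\vac$ inserted at $y_r^\pm$ and $e^{\beta^t}$ at $z_t$. Each summand is an entire function of $\bm\tau$ by Lemma~\ref{lem:wick}.

\begin{proposition}\label{prop:sewtrace}
For $A,\theta,\phi$ of Section~\ref{sec:fixed} we have, as series in $\bm\sigma$,
\[
\calZ(\bm\tau)=\varepsilon_{\bm\beta}\,e^{S^{(0)}}\sum_{\bj}\coeff_{\xi^{\bj}}\big(e^{\theta\xi}(A\xi+\phi)^{\bj}\big).
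\]
\end{proposition}
\begin{proof}
Replace the sum over $\bj$ in \eqref{eq:PQ} by $e^{P\xi+\eta Q}$, where $\xi$ and $\eta$ are vectors of indeterminates. Every insertion is now of the form $v(\mu)$. The functionals at $y_r^\pm$, $z_t$ and $w_a$ send $f$ to
\[
\tau_r^\pm h_\pm f'(y_r^\pm),\qquad\beta^tf(z_t),\qquad
\alpha^af(w_a)+\sum_{k\ge1}\sqrt k\,[f]_{a,k}\big(\eta_{-a}(k)h_+-\xi_a(k)h_-\big).
\]
Lemma~\ref{lem:wick} applies with $\varepsilon=\varepsilon_{\bm\beta}$, because $e^{-\alpha^a}e^{\alpha^a}=1$. We sort the terms of the exponent in \eqref{eq:wick}. The order of two points is immaterial in any term that involves a derivative.
\begin{enumerate}
\item[(i)] \emph{Terms containing $\xi$.} Since $[\log(x-\cdot)]_{a,k}=-\zeta_a(x)^{-k}/k$, the $\xi$ parts of the functionals together send $\log(x-\cdot)$ to $h_-f_\xi(x)$. Pairing this with all the functionals gives $\lambda_-(f_\xi)+\eta A\xi=\theta\xi+\eta A\xi$, by \eqref{eq:A}. No point is paired with itself here, because $[\zeta_a^{-k}]_{a,l}=0$ for $l\ge0$.
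\item[(ii)] \emph{Terms containing $\eta$ but not $\xi$.} At $\xi=0$, the sum of $h_+\cdot\mu\log(x-\cdot)$ over the functionals $\mu$ at points other than $w_{-a}$ is a primitive of $\chi^{(0)}$ with its pole at $w_{-a}$ removed. These terms thus give $\eta\phi$.
\item[(iii)] \emph{The other terms.} Together with the powers of $-\rho_a$ in \eqref{eq:PQ}, those free of $\bm\tau$ give \eqref{eq:branch}. Those containing $\bm\tau$ are the last two sums in $S^{(0)}$.
\end{enumerate}
The correlation function is therefore $\varepsilon_{\bm\beta}\exp\big(S^{(0)}+\theta\xi+\eta(A\xi+\phi)\big)$. Now apply $\sum_{\bj}\coeff_{\xi^{\bj}}\partial_\eta^{\bj}\big|_{\eta=0}$, which takes $e^{P\xi+\eta Q}$ back to $\sum_{\bj}P^{\bj}Q^{\bj}/\bj!$.
\end{proof}

\subsection{The genus $g$ generating function}
The answer involves the partial permanent
\[
\pperm_{\,\widetilde\theta^-,\widetilde\theta^+}\omega(y_r^+,y_s^-):=\sum_\psi\prod_{r\in\dom\psi}\omega(y_r^+,y^-_{\psi(r)})\prod_{s\notin\ima\psi}\widetilde\theta_s^-\prod_{r\notin\dom\psi}\widetilde\theta_r^+,
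\]
where $\psi$ runs over the injective partial maps of $\{1,\ldots,m\}$ to itself.

\begin{theorem}[{\cite[Theorem~5.4]{T2}}]\label{theor:main}
Let $(\bm{w,\rho})\in\Cg$, and let $\alpha^a,\beta^t\in\C^2$ with $\sum_{t=1}^n\beta^t=0$. Insert $h_\pm$ at $y_1^\pm,\ldots,y_m^\pm$ and $e^{\beta^t}$ at $z_t$, these being distinct finite points of $\D$. Then the series \eqref{eq:Fg} in $\bm\rho$ converges absolutely, and for any $z_0$
\begin{align*}
\F^{(g)}_{M^2_{\bm\alpha}}(\bm{h_\pm,y^\pm;e^\beta,z})={}&\varepsilon_{\bm\beta}\prod_{t<u}E(z_t,z_u)^{\beta^t\cdot\beta^u}\,\pperm_{\,\widetilde\theta^-,\widetilde\theta^+}\omega(y_r^+,y_s^-)\\
&\times\exp\Big(\im\pi\bm\alpha.\Omega.\bm\alpha+\sum_{a\in\Ip}\sum_t\alpha^a\cdot\beta^t\int_{z_0}^{z_t}\nu_a\Big)\det(I-A)^{-1}.
\end{align*}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:sewtrace} and Lemma~\ref{lem:trace},
\[
\calZ(\bm\tau)=\varepsilon_{\bm\beta}\,e^{S^{(0)}}\,\frac{e^{\theta(I-A)^{-1}\phi}}{\det(I-A)}.
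\]
The vectors $\theta$ and $\phi$ are affine in $\bm\tau$. So by Proposition~\ref{prop:conv} the fraction is entire in $\bm\tau$ and holomorphic on a polydisc containing $\bm\sigma$, and every $\bm\tau$-coefficient of $\calZ$ converges absolutely. By Proposition~\ref{prop:fixed}, the exponent in the numerator is $\lambda_-\lambda_+G$. Since $G$ is symmetric,
\begin{align*}
\lambda_-\lambda_+G={}&\half\sum_{a,b}\alpha^a\cdot\alpha^b\,\delta_aG_b+\sum_{a,t}\alpha^a\cdot\beta^t\,G_a(z_t)+\half\sum_{t,u}\beta^t\cdot\beta^u\,G(z_t,z_u)\\
&+\sum_{r,\pm}\tau_r^\pm\Big(\sum_a\alpha^a_\pm G_a'(y_r^\pm)+\sum_t\beta^t_\pm\partial_xG(y_r^\pm,z_t)\Big)+\sum_{r,s}\tau_r^+\tau_s^-\partial_x\partial_yG(y_r^+,y_s^-),
\end{align*}
with $a,b\in\Ip$. By Lemma~\ref{lem:G} and $\sum_t\beta^t=0$, these are the five terms of $S-S^{(0)}$, in order. Hence
\begin{align}\label{eq:Z}
\calZ(\bm\tau)=\frac{\varepsilon_{\bm\beta}\,e^{S}}{\det(I-A)}.
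\end{align}
Take the coefficient of $\prod_r\tau_r^+\tau_r^-$. On the left this inserts $h_\pm$ at $y_r^\pm$. On the right, each $\tau_r^\pm$ comes either from a linear term of \eqref{eq:S} or from a product $\tau_r^+\tau_s^-$, which gives the partial permanent. Finally, restore the differentials. The factors $dz_t^{\half\beta^t\cdot\beta^t}$ turn $K$ into $E$, because $\beta^t\cdot\beta^t=-\sum_{u\ne t}\beta^t\cdot\beta^u$.
\end{proof}

Any distinct points other than the $w_a$ lie in $\D$ when $\bm\rho$ is small, so the theorem contains the identity of formal series in $\bm\rho$. It also gives the rank one result \cite[Corollary~5.6]{T2}.

\begin{corollary}
Let $M$ be the rank one Heisenberg VOA with generator $h$, and let $\alpha^a,\beta^t\in\C$ with $\sum_t\beta^t=0$. For $h$ inserted at $y_1,\ldots,y_m$, Theorem~\ref{theor:main} holds with $\det(I-A)^{-1/2}$ in place of $\det(I-A)^{-1}$, and with the partial permanent replaced by
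\[
\sum_\varphi\prod_{(r\,s)}\omega(y_r,y_s)\prod_{(q)}\Big(\sum_{a\in\Ip}\alpha^a\nu_a(y_q)+\sum_t\beta^t\omega_{z_t-z_0}(y_q)\Big).
\]
Here $\varphi$ runs over the involutions of $\{1,\ldots,m\}$, with transpositions $(r\,s)$ and fixed points $(q)$.
\end{corollary}
\begin{proof}
In $M^2=M\otimes M$, take $h=(h_++h_-)/\sqrt2$ as the generator of the first factor, and use the charges $\alpha^ah$ and $\beta^th$. Equation \eqref{eq:Z} covers any numbers of $h_+$ and $h_-$ insertions, and summing over the choice of sign at each $y_r$ gives the stated sum over involutions. It remains to divide by the partition function of the second factor. This has constant term $1$, and its square is $\det(I-A)^{-1}$ by the theorem with no charges or insertions.
\end{proof}

\begin{example}
As a check on signs, take $g=1$ with no insertions, and put $x=-\rho_1/(w_1-w_{-1})^2$ and $\Delta=\half\alpha^1\cdot\alpha^1$. Then $e^{S^{(0)}}=x^\Delta$, and to first order in $x$ we have $\Tr A=2x$ and $\theta\phi=2\Delta x$. Thus $\calZ=x^\Delta\big(1+2(1+\Delta)x+\cdots\big)$. This agrees with the character $q^\Delta\prod_{k\ge1}(1-q^k)^{-2}$ of $M^2_{\alpha^1}$ at the multiplier $q=x+2x^2+\cdots$ of $\gamma_1$.
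\end{example}

\end{document}
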